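# Anderson Localization from Cluster-Size Scaling of the Dynamical Cluster Approximation with Rashba Spin–Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical cluster approximation (DCA) has no localized states at finite cluster size $N_c$, and it is generally considered unable to describe the Anderson transition. We prove that its dependence on $N_c$ determines the transition. The model is the two-dimensional Rashba lattice with binary disorder whose two peaks have a Lorentzian width, fixed but arbitrarily small. At every energy and disorder strength, the DCA dc conductivity, with vertex corrections and at zero broadening, lies between two constant multiples of the exact Kubo conductance of an $N_c$-site sample at broadening $1/N_c$. The constants are independent of $N_c$ and remain uniform across any mobility edge. In the localized regime the DCA conductivity is of exact order $1/N_c$, with a coefficient comparable to the squared localization length. We also derive a scaling law that recovers the exact infinite-time return probability, and an error bound for the return probability that holds for purely binary disorder.

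## I. Introduction

Interference between scattering paths can bring diffusion in a random lattice to a halt [1]. Scaling theory describes this through the dependence of the conductance on sample size [2]. In two dimensions the outcome depends on symmetry. Spin–orbit coupling (SOC) reverses the leading interference correction [3], and the resulting symplectic class shows a metal–insulator transition [4,5]. Its critical properties are known mainly from finite-size numerics, and an analytical description is still being developed [6].

Effective-medium theories offer a different approach. The coherent potential approximation (CPA) [7,8] embeds one random site in a self-consistent host, and the DCA [9] embeds a cluster. Li, Jana, and Ekuma [10] extended the disordered DCA to Rashba SOC and benchmarked its density of states numerically for $N_c\le32$. Their infinite-time return probability vanished at every disorder strength. In line with earlier studies [9,11], they concluded that critical behavior requires a typical-medium theory, which replaces the arithmetic disorder average by a geometric one [11–13]. Such theories have been extended to the conductivity and tested numerically [14]. Vertex corrections have also been formulated for the nonlocal CPA [15].

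Jarrell and Krishnamurthy [9] raised another possibility. They suggested that a finite-size analysis of two-particle quantities in the unmodified DCA might reach the transition, and they left this analysis open. The difficulty is the order of limits. The DCA becomes exact as $N_c\to\infty$ at fixed broadening $\eta$, but a dc calculation takes $\eta\to0$ first. The electron then passes between cluster and host arbitrarily often, and estimates at fixed $\eta$ give no information.

In this work we carry out that analysis for the Rashba lattice. Our main result, Theorem 2, bounds the DCA dc conductivity above and below by the exact finite-size conductance. It is nonperturbative and assumes neither localization nor diffusion. To our knowledge, no such bound was previously available for a cluster extension of the CPA.

Section II defines the model and the approximation. Section III states the results for spectra, return probability, and conductivity. Section IV summarizes them and their limits. The proofs are in the Supplemental Material (SM).

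## II. Method

On $\ell^2(\mathbb Z^2;\mathbb C^2)$ let $H=T+V$, where $T$ has the dispersion

$$
\varepsilon(k)=-2t(\cos k_x+\cos k_y)+\alpha(\tau_x\sin k_y-\tau_y\sin k_x). \tag{1}
$$

The $\tau_\mu$ are Pauli matrices, and the velocities are $v_\mu=\partial\varepsilon/\partial k_\mu$. The potential is

$$
V_x=U_x+\lambda C_x, \tag{2}
$$

where $U_x=\pm W$ with equal probability, $C_x$ is a standard Cauchy variable, and all these variables are independent. The model of Ref. [10] is $\lambda=0$. **Unless stated otherwise, we assume $t\alpha\ne0$ and $\lambda>0$.** The parameter $\lambda$ describes real static disorder, so $H$ is self-adjoint and its dynamics is fully coherent.

The cluster is an $L\times L$ torus with $N_c=L^2$. Let $\mathcal A$ be the algebra of translation-invariant cluster operators, that is, of $2\times2$ matrix functions of the cluster momentum $K$. We write $\operatorname{tr}=N_c^{-1}\operatorname{Tr}$ and $\operatorname{Im}X=(X-X^\dagger)/2i$. The calculation has four steps.

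1. **Coarse graining.** For $q$ uniform in $[-\pi/L,\pi/L]^2$, define $T_q(K)=\varepsilon(K+q)$ and $J_q(K)=v_x(K+q)$. Brackets $\langle\cdot\rangle$ average over $V$ or $q$, whichever occurs. On the cluster, $T=T_0$, $J=J_0$, and $H_L=T+V$. The coarse-grained hopping is
$$
\bar T=\langle T_q\rangle=\frac{\sin(\pi/L)}{\pi/L}\,T .
$$

2. **Self-consistency.** Put $G_V=(z-\bar T-\Gamma-V)^{-1}$ and $G_q=(z-T_q-\Sigma)^{-1}$. The hybridization $\Gamma\in\mathcal A$ and self-energy $\Sigma\in\mathcal A$ satisfy
$$
\langle G_V\rangle=\langle G_q\rangle=\bar G:=(z-\bar T-\Gamma-\Sigma)^{-1}. \tag{3}
$$
These are the fixed-point equations of Ref. [10]. A solution is *causal* if $\Gamma$ and $\Sigma$ are analytic for $\operatorname{Im}z>0$ and have nonpositive imaginary parts.

3. **Vertex corrections.** Write $G^+=G$ and $G^-=G^\dagger$. For each sign, the current vertices $b,\beta\in\mathcal A$ solve
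$$
\langle G_V^\pm\, b\,G_V\rangle=\langle G_q^\pm(J_q+\beta)G_q\rangle=\bar G^\pm(b+\beta)\bar G . \tag{4}
$$
This is the linear response of Eq. (3). Eliminating $b$ gives the usual Bethe–Salpeter equation with the cluster irreducible vertex. The current is odd under the rotation $\psi(x)\mapsto\tau_z\psi(-x)$, so we seek odd $b$ and $\beta$.

4. **Conductivity.** With $z=E+i\eta$, and in units of $e^2/\pi\hbar$,
$$
\chi_\pm=\langle\operatorname{tr}J_qG_q^\pm(J_q+\beta_\pm)G_q\rangle,\qquad
\sigma_L^{\rm DCA}(E)=\lim_{\eta\downarrow0}\tfrac12\operatorname{Re}(\chi_--\chi_+). \tag{5}
$$

The positive constants $c,C,L_0$ below are independent of $L$ and uniform on compact sets of $(t,\alpha,\lambda,W,E)$ with $t\alpha\neq0$ and $\lambda>0$. We take $L\ge L_0$ and write $X\asymp Y$ for $cY\le X\le CY$.

## III. Results and Discussion

### A. Spectral Properties: Self-Energy and Hybridization

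We first need to control the host on the real axis. Let $G^\infty(k,z)$ be the exact averaged Green's function of the infinite lattice.

**Proposition 1.** *Equation (3) has a unique causal solution, and it extends continuously to real $z$. For bounded $z$ with $\operatorname{Im}z\ge0$,*

$$
\|\bar G(K,z)-G^\infty(K,z)\|\le C/N_c,\qquad -\operatorname{Im}\Gamma\asymp 1/N_c, \tag{6}
$$

$$
N_c\Gamma(K,z)=\gamma(K,z)+O(1/L),\qquad \gamma=\frac{\pi^2}{3}\sum_\mu v_\mu G^\infty v_\mu . \tag{7}
$$

The order $1/N_c$ is familiar [9,16]. What matters here is that the lower bound in Eq. (6) holds for every momentum and spin direction. This is a consequence of Rashba SOC, which gives

$$
v_x^2+v_y^2\ge(2-\sqrt2)\min(4t^2,\alpha^2). \tag{8}
$$

Every cluster state therefore escapes into the host at a rate of order $1/N_c$.

### B. Return Probability and Localization Dynamics

Let $\mu_L$ be the spin-averaged spectral measure of $G_V(0,0;z)$ in a given disorder configuration. The return probability used in Refs. [9,10] is

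$$
p_L(\eta)=\Big\langle\iint\frac{4\eta^2\,\mu_L(dE)\,\mu_L(dE')}{(E-E')^2+4\eta^2}\Big\rangle . \tag{9}
$$

Let $\mu$ and $p(\eta)$ be the same quantities for $H$. The exact infinite-time return probability is $P(\infty)=p(0^+)$.

**Theorem 1.**

*(a) For every $\lambda\ge0$, including purely binary disorder, any causal solution satisfies*

$$
\big|\sqrt{p_L(\eta)}-\sqrt{p(\eta)}\big|\le \frac{C}{\eta L},
$$

*where $C$ depends only on $t$ and $\alpha$. Hence $p_L(\eta_L)\to P(\infty)$ whenever $\eta_L\to0$ and $L\eta_L\to\infty$.*

*(b) For $\lambda>0$, $p_L(0^+)=0$ at each fixed $L\ge L_0$.*

*(c) Let $\lambda>0$, and suppose that almost surely every eigenfunction of $H$ satisfies $\sum_x|x|^4\|\psi(x)\|^2<\infty$. Choose one normalized eigenfunction $\psi_n$, of energy $E_n$, from each Kramers doublet. Then for every $s>0$,*

$$
\lim_{L\to\infty}p_L(s/N_c)=\Big\langle\sum_n\|\psi_n(0)\|^4\frac{s}{s+\kappa_n}\Big\rangle,\qquad
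\kappa_n=-\operatorname{Im}(\psi_n,\gamma(E_n)\psi_n)>0 . \tag{10}
$$

The hypothesis in (c) allows continuous spectrum. The SM verifies it for large $\lambda$.

Part (b) accounts for the vanishing extrapolations of the kind reported in Ref. [10]. Part (c) shows what such extrapolations miss. Each localized state survives in the DCA as a resonance with its exact weight and with half-width $\kappa_n/N_c$. The right side of Eq. (10) rises from $0$ to $P(\infty)$ as $s=N_c\eta$ goes from $0$ to $\infty$.

### C. Benchmarking Against the Exact Kubo Conductance

Our benchmark is the Kubo conductance of the disordered torus with no host:

$$
\sigma_L^{\rm ex}(E)=\langle\operatorname{tr}J\,\operatorname{Im}R\;J\,\operatorname{Im}R\rangle,\qquad R=(E+i/N_c-H_L)^{-1}. \tag{11}
$$

The broadening is of the order of the level spacing, as is customary in finite-size studies [17,18].

**Theorem 2 (main result).** *For every $E$ and $W$, Eq. (4) has a unique odd solution for all sufficiently small $\eta\ge0$, and the limit (5) exists. Moreover,*

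$$
\boxed{\;c\,\sigma_L^{\rm ex}(E)\le\sigma_L^{\rm DCA}(E)\le C\,\sigma_L^{\rm ex}(E)\;} \tag{12}
$$

*and both conductivities are at least $c/N_c$.*

The proof has two main ingredients. The first is an exact identity that writes the conductivity, including all vertex corrections, as a sum of two squares. The second is an inequality showing that every odd momentum or spin distribution loses a fixed fraction of its norm in one passage through the cluster. Repeated passages can then neither amplify nor cancel the cluster conductance beyond a constant factor.

For the insulating side we use the localization condition

$$
N_c^{-1}\big\langle\|R(x,0)\|^2\big\rangle\le C_Ee^{-|x|/\ell_E}\quad\text{for all large }L, \tag{13}
$$

with arbitrary finite $C_E$ and $\ell_E$. The mean-square extent of the states at $E$, weighted by the density of states, is

$$
\xi^2=\limsup_{L\to\infty}N_c^{-1}\sum_x x_1^2\,\big\langle\|R(x,0)\|_{\rm HS}^2\big\rangle .
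$$

Here $x=(x_1,x_2)$ ranges over a box centered at the origin, and HS denotes the Hilbert–Schmidt norm.

**Corollary.**

*(a) As $L\to\infty$, $\sigma_L^{\rm DCA}$ tends to zero, stays bounded away from zero, or diverges if and only if $\sigma_L^{\rm ex}$ does the same.*

*(b) Under condition (13), $\sigma_L^{\rm DCA}$ is of exact order $1/N_c$, and*

$$
c\,\xi^2\le\limsup_{L\to\infty}N_c\,\sigma_L^{\rm DCA}\le C\,\xi^2 , \tag{14}
$$

*with the constants of Theorem 2.*

*(c) Condition (13) holds for all $E$ and $W$ when $\lambda\ge\lambda_0(t,\alpha)$.*

The mobility edge defined by conductance scaling is thus the same in the DCA as in the exact model. The constants in Eq. (14) do not depend on $\ell_E$. If $\xi$ diverges with exponent $\nu$, the coefficient of $1/N_c$ in the DCA therefore diverges with exponent $2\nu$. If the exact conductance grows as $\ln L$, as weak antilocalization predicts [3], then $\sigma_L^{\rm DCA}$ is of order $\ln N_c$.

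## IV. Conclusion

We have shown that the DCA with Rashba SOC and ordinary disorder averaging reproduces the size dependence of the exact conductance up to constant factors. For the model (1)–(2), this establishes the possibility raised in Ref. [9]. It also shows that the absence of localization found in Ref. [10] is a property of fixed cluster size. Scaling in $N_c$ recovers the infinite-time return probability, the mobility edge, and the localization-length exponent without a typical medium.

The results have three limits. First, all statements except Theorem 1(a) require $\lambda>0$ and $t\alpha\ne0$, and our constants are not uniform as $\lambda$ or $\alpha$ tends to zero. Second, Eq. (12) does not fix prefactors such as the critical conductance, and we have not estimated the cluster sizes needed in practice. Third, we do not prove that the exact model has a metallic phase. We prove that the DCA inherits whichever conductance scaling the exact model has.

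---

# Supplemental Material

Throughout, $\|X\|$ is the operator norm. For a possibly random cluster operator we put $|X|=\langle\operatorname{tr}X^\dagger X\rangle^{1/2}$.

## S1. Single-Particle Properties and Hybridization Function

This section proves Proposition 1.

**A Schur complement.** Let $X$ be a bounded Hermitian random matrix, and let $M$ be deterministic with $\operatorname{Im}M\ge y>0$. On the space of square-integrable random vectors, let $Q$ project onto those of mean zero. Let $D$ map a deterministic vector $\phi$ to $(X-\langle X\rangle)\phi$. The Schur complement formula gives

$$
\langle(M-X)^{-1}\rangle^{-1}=M-\langle X\rangle-F_X(M),\qquad F_X(M)=D^\dagger(M-QXQ)^{-1}D. \tag{S1}
$$

Hence $\operatorname{Im}F_X\le0$, $\|F_X\|\le\|D\|^2/y$, and $F_X$ has Lipschitz constant at most $\|D\|^2/y^2$. Also,

$$
-\operatorname{Im}F_X(M)\ge y\,\|M-QXQ\|^{-2}D^\dagger D. \tag{S2}
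$$

**Existence and uniqueness.** When $\operatorname{Im}(z-\Gamma)>0$, the matrix $G_V$ is bounded and analytic in each $V_x$ in the lower half-plane. Averaging over $C_x$ therefore replaces $V_x$ by $U_x-i\lambda$, as in the Lloyd model [19]. Equation (3) becomes

$$
\Sigma=-i\lambda+F_U(z+i\lambda-\bar T-\Gamma),\qquad \Gamma=F_{T_q}(z-\Sigma). \tag{S3}
$$

Since $\|T_q-\bar T\|\le C/L$, the composite map sends $\{\Gamma\in\mathcal A:\operatorname{Im}\Gamma\le0\}$ into itself with Lipschitz constant at most $CW^2/(\lambda^4N_c)$. This holds uniformly for $\operatorname{Im}z\ge0$. For large $L$ the map is a contraction. Its fixed point is unique, analytic for $\operatorname{Im}z>0$, and continuous up to the real axis. It satisfies

$$
\|\Gamma\|\le C/N_c,\qquad \|\Sigma\|+\|\bar G\|+\|\bar G^{-1}\|\le C,\qquad -\operatorname{Im}\Sigma\ge\lambda . \tag{S4}
$$

**Accuracy.** By the resolvent identity, $\bar G$ differs from the torus average $\langle(z+i\lambda-T-U)^{-1}\rangle$ by $O(1/N_c)$. On a fixed interval containing the spectrum of $T+U$, the function $(z+i\lambda-x)^{-1}$ has polynomial approximations of degree less than $L$ with error $O(e^{-cL})$.

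For $n<L$, the averages $\langle(T+U)^n\rangle$ at momentum $K$ agree on the torus and the lattice. Indeed, an $n$-step walk cannot visit two distinct sites that are congruent modulo $L$. This proves the first bound in Eq. (6). It also shows that $G^\infty=\langle(z+i\lambda-T-U)^{-1}\rangle_{\mathbb Z^2}$ is continuous in $k$. The same formula gives $-\operatorname{Im}G^\infty\ge c$.

**Hybridization.** We have $T_q-\bar T=q\cdot v+O(L^{-2})$ and $\langle q_\mu q_\nu\rangle=\pi^2\delta_{\mu\nu}/(3N_c)$. Replacing $QT_qQ$ by $\bar T$ in Eq. (S1) changes $\Gamma$ by $O(L^{-3})$. Since $(z-\Sigma-\bar T)^{-1}=G^\infty+O(1/N_c)$, Eq. (7) follows.

Next, $v_x^2=a_x-b_x\tau_y$ and $v_y^2=a_y+b_y\tau_x$, where

$$
a_\mu=4t^2\sin^2k_\mu+\alpha^2\cos^2k_\mu\ge\min(4t^2,\alpha^2),\qquad |b_\mu|\le a_\mu .
$$

The lowest eigenvalue of their sum is at least $a_x+a_y-(a_x^2+a_y^2)^{1/2}$. This expression increases in each $a_\mu$, which proves Eq. (8). Consequently

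$$
D^\dagger D=\frac{\pi^2}{3N_c}(v_x^2+v_y^2)+O(L^{-3})\ge c/N_c,
$$

and Eq. (S2) gives the lower bound in Eq. (6). The threshold $L_0$ in this section does not depend on $z$. ∎

## S2. Return Probability

This section proves Theorem 1. Realize the cluster as a box $\Lambda$ centered at the origin, with the same potentials as $H$. Let $\delta$ be a spin basis vector at the origin, and let $G_{\rm loc}(z)=\int\mu_L(dE)/(z-E)$. Contour integration gives

$$
p_L(\eta)=\frac{\eta}{\pi}\int\langle|G_{\rm loc}(E+i\eta)|^2\rangle\,dE .
$$

**Part (a).** Equations (S1) and (S3) give $\|\Gamma\|\le C/(N_c\eta)$ for every $\lambda\ge0$. Put $\phi=(z-H)^{-1}\delta$ and $\varphi(x)=\max(0,1-4|x|_\infty/L)$. Since $\|[T,\varphi]\|\le C/L$,

$$
G_V^{-1}\varphi\phi=\delta+r,\qquad \|r\|\le C\Big(\frac1L+\frac1{N_c\eta}\Big)\|\phi\| .
$$

Thus $|(\delta,G_V\delta)-(\delta,\phi)|\le\|r\|/\eta$. We have $(\eta/\pi)\int\|\phi\|^2dE=1$, so the triangle inequality in $L^2$ gives

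$$
\big|\sqrt{p_L}-\sqrt p\big|\le C\big[(\eta L)^{-1}+(\eta L)^{-2}\big].
$$

Both probabilities lie in $[0,1]$, so the second term can be absorbed. The pointwise estimate also shows that $\mu_L\to\mu$ weakly in each configuration.

**Part (b).** By Eq. (6), $G_V$ is bounded near each real energy. Hence $\mu_L$ has no atoms, and Eq. (9) tends to zero by dominated convergence.

**Part (c).** We first show that almost surely every eigenvalue of $H$ has multiplicity exactly two. Kramers' theorem gives at least two. Suppose the multiplicity is larger, and choose a site $x$ at which some eigenfunction is nonzero. Another eigenfunction of the same energy vanishes at $x$. The energy therefore belongs to the point spectrum of $H$ with $x$ deleted, a countable set independent of $V_x$.

Fix such an energy and all other potentials. Eigenfunctions for two different values of $V_x$ have orthogonal spinors at $x$. At most two values of $V_x$ can thus admit an eigenfunction that is nonzero at $x$. Since $V_x$ has a density, the event has probability zero.

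We now use a weak-coupling argument in the spirit of Ref. [20]. Let $P_n$ project onto a doublet. Take $z=E_n+\zeta/N_c$ with $\operatorname{Im}\zeta>0$, and put $\phi_L=N_c^{-1}G_V(z)\delta$. Then $\|\phi_L\|\le1/\operatorname{Im}\zeta$ and

$$
\big[N_c(E_n-H_L)+\zeta-M_L\big]\phi_L=\delta,\qquad M_L=N_c(\bar T-T+\Gamma(z)). \tag{S5}
$$

By Eq. (7), the symbol of $M_L$ converges uniformly to the continuous symbol of $M=\gamma(E_n)-\pi^2T/6$. Approximation by trigonometric polynomials then shows that $M_L^\dagger\to M^\dagger$ strongly.

Let $\phi$ be a weak limit point of $\phi_L$. Dividing Eq. (S5) by $N_c$ and testing on finitely supported vectors, which form a core for $H$, gives $\phi=P_n\phi$. For $\psi$ in the doublet, the moment hypothesis gives

$$
\|(E_n-H_L)1_\Lambda\psi\|\le C\|1_{|x|_\infty\ge L/2-2}\,\psi\|=o(1/N_c).
$$

Testing Eq. (S5) on $1_\Lambda\psi$ therefore yields $P_n(\zeta-M)\phi=P_n\delta$.

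Time reversal maps $M$ to $M^\dagger$. Its real and imaginary parts are thus scalar on a Kramers doublet, so $P_nMP_n=m_nP_n$ with $\operatorname{Im}m_n=-\kappa_n$. Equation (8) and $-\operatorname{Im}G^\infty\ge c$ give $\kappa_n>0$. It follows that

$$
N_c^{-1}G_{\rm loc}(E_n+\zeta/N_c)\to\frac{w_n}{\zeta-m_n},\qquad w_n=\mu(\{E_n\})=\|\psi_n(0)\|^2 .
$$

In the variable $N_c(E-E_n)$, the measure $\mu_L$ therefore converges vaguely to a Lorentzian of mass $w_n$ and half-width $\kappa_n$. At $\eta=s/N_c$, this Lorentzian contributes $w_n^2s/(s+\kappa_n)$ to the double integral in Eq. (9).

To control the rest, remove from $\mu_L$ the windows $|E-E_n|\le a/N_c$ for finitely many $n$. Cross terms between distinct windows vanish as $L\to\infty$. With enough windows and large $a$, the remainder converges weakly to a measure whose atoms are all smaller than a prescribed $\epsilon$. The kernel in Eq. (9) decreases to the indicator of $E=E'$ as $\eta\downarrow0$. Terms involving the remainder thus contribute at most $2\epsilon$ in the limit. Letting $\epsilon\to0$ and averaging by dominated convergence proves Eq. (10). ∎

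## S3. The Conductivity as a Sum of Squares

We work at $z=E$. The limit $\eta\downarrow0$ is justified in Sec. S5.

**Static response.** Replace $T_q$ by $T_q+aJ_q$, and let a dot denote $\partial_a$ at $a=0$. The upper-sign equations (4) are the linearization of the strict contraction (S3). They have the unique solution $b_+=\langle J_q\rangle+\dot\Gamma$, $\beta_+=\dot\Sigma$, which is odd.

For $X=T_q$, both $D$ and $\dot D$ in Eq. (S1) are $O(1/L)$. Hence $\|\dot\Gamma\|\le C(1+\|\dot\Sigma\|)/N_c$, while $\|\dot\Sigma\|\le C(1+\|\dot\Gamma\|)$. Therefore

$$
\|b_+-J\|\le C/N_c,\qquad\|\beta_+\|\le C. \tag{S6}
$$

**Ward identities.** We treat the three propagators together, using the following notation.

| $j$ | $G_j$ | $u_j=\operatorname{Im}G_j^{-1}$ | $B_j^\pm$ |
|---|---|---|---|
| $1$ | $G_V$ | $-\operatorname{Im}\Gamma$ | $b_\pm$ |
| $2$ | $G_q$ | $-\operatorname{Im}\Sigma$ | $J_q+\beta_\pm$ |
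| $0$ | $\bar G$ | $u_1+u_2$ | $b_\pm+\beta_\pm$ |

Then $u_1\asymp1/N_c$, $u_2\asymp1$, and $\dot G_j=G_jB_j^+G_j$. As in the CPA [8], we use

$$
A_j:=-\operatorname{Im}G_j=G_j^\dagger u_jG_j=G_ju_jG_j^\dagger,\qquad\langle A_j\rangle=A_0. \tag{S7}
$$

For $j\in\{1,2\}$, let $j'=3-j$, $S_j=G_jG_0^{-1}-1$, and $\tilde u_j=G_0u_jG_0^\dagger$. Equations (3) and (S7) give $\tilde u_1+\tilde u_2=A_0$ and

$$
\langle S_j\rangle=\langle\dot S_j\rangle=0,\qquad\langle S_j^\dagger u_jS_j\rangle=u_{j'},\qquad\langle S_j\tilde u_jS_j^\dagger\rangle=\tilde u_{j'} . \tag{S8}
$$

Define Hilbert norms by $[X]_j^2=\langle\operatorname{tr}X^\dagger u_jX\tilde u_j\rangle$. They satisfy

$$
[X]_1\asymp|X|/N_c,\qquad[X]_2\asymp|X|,\qquad[fS_j]_j=[S_{j'}f]_{j'}\quad(f\in\mathcal A). \tag{S9}
$$

In the last identity, both squares equal $\operatorname{tr}f^\dagger u_jf\tilde u_{j'}$ by Eq. (S8).

**The vertex equations.** Change unknowns by writing $B_j^--B_j^+=2iu_jf_j$, so that $u_0f_0=u_1f_1+u_2f_2$. Define

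$$
Z_j=\dot G_j+f_jG_j,\qquad h_j=\dot G_0G_0^{-1}+f_j\qquad(j=0,1,2),
$$

$$
Y_j=\dot S_j+f_jS_j-S_jf_{j'}\qquad(j=1,2).
$$

Substituting $G_j=(1+S_j)G_0$ gives

$$
Z_0=h_0G_0,\qquad Z_j=(Y_j+S_jh_{j'}+h_j)G_0\quad(j=1,2). \tag{S10}
$$

Since $G_j^\dagger=G_j+2iA_j$,

$$
G_j^\dagger B_j^-G_j-G_jB_j^+G_j=2iG_j^\dagger u_jZ_j .
$$

The lower-sign equations (4) thus say that $\langle G_j^\dagger u_jZ_j\rangle=G_0^\dagger u_0Z_0$ for $j=1,2$. By Eqs. (S8) and (S10), and because $u_0h_0=u_1h_1+u_2h_2$, they are equivalent to

$$
\langle S_j^\dagger u_jY_j\rangle=0,\qquad j=1,2. \tag{S11}
$$

The left side lies in $\mathcal A$. Equation (S11) therefore states that $Y_j$ is orthogonal to $S_j\mathcal A$ in the inner product of $[\cdot]_j$.

**Lemma 1.** *Every solution of Eq. (S11) satisfies*

$$
\tfrac12\operatorname{Re}(\chi_--\chi_+)=[Y_1]_1^2+[Y_2]_2^2 . \tag{S12}
$$

*Proof.* Suppress the index $j$. Since $Z=(GB^++f)G$,

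$$
\operatorname{tr}Z^\dagger uZu-\operatorname{tr}f^\dagger ufA=\operatorname{tr}B^{+\dagger}AB^+A+2\operatorname{Re}\operatorname{tr}B^{+\dagger}G^\dagger ufA .
$$

Expanding $A=(G^\dagger-G)/2i$ shows that the first term on the right equals $\frac12\operatorname{Re}\operatorname{tr}B^{+\dagger}G^\dagger B^+(G-G^\dagger)$. In the second term, $2ufA=\frac12(B^--B^+)(G-G^\dagger)$. Hence

$$
\operatorname{tr}Z^\dagger uZu-\operatorname{tr}f^\dagger ufA
=\tfrac12\operatorname{Re}\operatorname{tr}\big[B^{+\dagger}(G^\dagger B^-G)-(GB^+G)^\dagger B^-\big]. \tag{S13}
$$

Average this identity, add the cases $j=1,2$, and subtract the case $j=0$. On the right, Eq. (4) cancels the terms whose outer factor is $b_\pm$ or $\beta_\pm$. The terms with outer factor $J_q$ remain and give $\frac12\operatorname{Re}(\chi_--\chi_+)$.

On the left, the three terms $Y_j$, $S_jh_{j'}$, and $h_j$ in Eq. (S10) are mutually orthogonal by Eqs. (S8) and (S11). The left side is therefore

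$$
[Y_1]_1^2+[Y_2]_2^2+\operatorname{tr}(\Delta_1+\Delta_2-\Delta_0)A_0,\qquad \Delta_j=h_j^\dagger u_jh_j-f_j^\dagger u_jf_j .
$$

With $h=\dot G_0G_0^{-1}$, we have $\Delta_j=h^\dagger u_jh+h^\dagger u_jf_j+(u_jf_j)^\dagger h$. Thus $\Delta_1+\Delta_2=\Delta_0$. ∎

## S4. Relaxation of Momentum and Spin

Write $G=G_V$. Equations (6) and (S7) give $\langle GG^\dagger\rangle\le CN_c$ and $\langle G^\dagger G\rangle\le CN_c$, and hence

$$
\|G\|\le CN_c,\qquad |fG|+|Gf|\le CL|f|\quad(f\in\mathcal A). \tag{S14}
$$

**Lemma 2.** *Let $\theta\in\{0,1\}$, and let $B,f,g\in\mathcal A$ satisfy $\|B-J\|\le C/N_c$ and $\operatorname{tr}f=\operatorname{tr}g=0$. Then $Z=\theta GBG+fG-Gg$ obeys*

$$
|Z|\ge cL\,(\theta+|f|+|g|). \tag{S15}
$$

*Proof.* **Step 1: reduction to one site.** Write $G^{-1}=\Omega-V$, where $\Omega=E-\bar T-\Gamma=E-T+O(1/N_c)$. Let $I$ project onto the sites with $|V_x|\le1$. Then $\|IG^{-1}\|\le C$ and

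$$
IG^{-1}Z=I\big(\theta B+(\Omega-V)f\big)G-Ig .
$$

Put $F(v)=\theta B+(\Omega-v)f$ for real $v$. Let $P_0$ project onto the origin, and let $Q_0=1-P_0$. Translation invariance gives

$$
\big\langle1_{|V_0|\le1}\|P_0F(V_0)G\|_{\rm HS}^2\big\rangle\le C(|Z|^2+|g|^2). \tag{S16}
$$

**Step 2: averaging over the other sites.** By Eqs. (6) and (S7), $GG^\dagger\ge cN_c(-\operatorname{Im}G)$. Fix $V_0=v$ and all $U_x$ with $x\neq0$. Averaging over the remaining Cauchy variables replaces $G$ by

$$
\hat G=\big(\Omega-vP_0-(U-i\lambda)Q_0\big)^{-1},\qquad-\operatorname{Im}\hat G\ge\lambda\hat GQ_0\hat G^\dagger .
$$

The conditional average of $\|P_0FG\|_{\rm HS}^2$ is thus at least $cN_c\|P_0F\hat GQ_0\|_{\rm HS}^2$.

Let $m$ be the $2\times2$ matrix $P_0F\hat GP_0$. Inserting $\hat G(P_0+Q_0)\hat G^{-1}=1$ gives

$$
P_0F-mP_0(\Omega-v)=(P_0F\hat GQ_0)(Q_0\hat G^{-1}),\qquad\|Q_0\hat G^{-1}\|\le C .
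$$

For $X\in\mathcal A$ we have $\|P_0X\|_{\rm HS}=|X|$. The density of $V_0$ is bounded below on $[-1,1]$. Equation (S16) therefore implies

$$
d^2:=\int_{-1}^1\min_m|F(v)-m(\Omega-v)|^2\,dv\le\frac C{N_c}\big(|Z|^2+|g|^2\big), \tag{S17}
$$

where $m$ now ranges over all momentum-independent spin matrices.

**Step 3: three values of the potential.** Choose $v_1\in[-1,-\frac12]$, $v_2\in[-\frac14,\frac14]$, and $v_3\in[\frac12,1]$ at which the integrand is at most $2d^2$. Let $m_i$ be the corresponding minimizers.

On-site and hopping terms are orthogonal for $|\cdot|$, and $|mT|^2=(4t^2+\alpha^2)|m|^2$. Hence $|m(\Omega-v)|\ge c|m|$, and so $|m_i|\le C(\theta+|f|)$. With $d'=d+(\theta+|f|)/N_c$, we obtain in the norm $|\cdot|$

$$
r_i:=\theta J+(E-T-v_i)f-m_i(E-T-v_i)=O(d').
$$

Set $e_1=v_2-v_3$, and define $e_2,e_3$ cyclically. Since $\sum e_i=\sum e_iv_i=0$,

$$
\sum_ie_ir_i=\Big(\sum_ie_im_i\Big)(T-E)+\sum_ie_iv_im_i .
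$$

The hopping part gives $\sum e_im_i=O(d')$. The on-site part then gives $\sum e_iv_im_i=O(d')$. Because

$$
\sum_ie_i(v_i-v_3)m_i=(v_2-v_3)(v_1-v_3)(m_1-m_2),
$$

we find $m_1-m_2=O(d')$. The difference $r_1-r_2$ now yields $f=m_1+O(d')$, and $r_1$ yields

$$
\theta J-[T,m_1]=O(d').
$$

At each $K$, the spin trace of the left side is $4t\theta\sin K_x$. Thus $\theta=O(d')$, and

$$
[T,m_1]=\alpha\big([\tau_x,m_1]\sin K_y-[\tau_y,m_1]\sin K_x\big)=O(d').
$$

The two sine functions are orthogonal and $\alpha\ne0$, so both commutators are $O(d')$. Hence $m_1$ lies within $O(d')$ of a scalar. Since $\operatorname{tr}f=0$, this forces $f=O(d')$. For large $L$, Eq. (S17) now gives

$$
\theta+|f|\le C(|Z|+|g|)/L .
$$

**Step 4: the adjoint.** The operator $Z^\dagger$ has the same form as $Z$, with $(G,B,f,g)$ replaced by $(G^\dagger,B^\dagger,-g^\dagger,-f^\dagger)$. Steps 1–3 apply to it with $\Omega^\dagger$ and $\hat G^\dagger$, using the other ordering in Eq. (S7). They give $\theta+|g|\le C(|Z|+|f|)/L$. Adding the two bounds proves Eq. (S15) for large $L$. ∎

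## S5. Comparison with the Exact Conductance

This section proves Theorem 2.

**Applying Lemma 2.** For odd $f_1,f_2\in\mathcal A$, direct substitution gives

$$
(\theta\dot S_1+f_1S_1-S_1f_2)G_0=Z+(f_2-f_1)G_0,
$$

where $Z$ is as in Lemma 2 with

$$
B=b_+,\qquad f=f_1,\qquad g=G_0^{-1}(\theta\dot G_0+f_2G_0).
$$

Here $f$ and $g$ are odd and hence traceless. Also $\theta+|f|+|g|\asymp\theta+|f_1|+|f_2|$. By Lemma 2, $|(f_2-f_1)G_0|\le C|Z|/L$. Therefore

$$
[\theta\dot S_1+f_1S_1-S_1f_2]_1\asymp|Z|/N_c\ge c\,(\theta+|f_1|+|f_2|)/L. \tag{S18}
$$

**Solving the vertex equations.** Let $\Pi_j$ be the orthogonal projection onto $S_j\mathcal A$ for $[\cdot]_j$. The map $f\mapsto S_jf$ is injective by Eq. (S8). The rotation by $\pi$, combined with $V_x\mapsto V_{-x}$ or $q\mapsto-q$, preserves $[\cdot]_j$, fixes $S_j$, and reverses $\dot S_j$. Thus $\Pi_j$ preserves parity. Equation (S11) reads

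$$
S_1f_2=\Pi_1(\dot S_1+f_1S_1),\qquad S_2f_1=\Pi_2(\dot S_2+f_2S_2). \tag{S19}
$$

Equations (S9) and (S14) give $[f_1S_1]_1\le C|f_1|/L$. Taking $\theta=0$ in Eq. (S18) then gives $[f_1S_1-S_1f_2]_1\ge c[f_1S_1]_1$ for all odd $f_1,f_2$. By Pythagoras' theorem,

$$
[\Pi_1(f_1S_1)]_1\le\varrho\,[f_1S_1]_1,
$$

with $\varrho<1$ independent of $L$.

By the last identity in Eq. (S9), the affine map $f_1\mapsto f_2\mapsto f_1$ defined by Eq. (S19) is a contraction on odd operators. It has a unique fixed point. The norms $n_j=[f_jS_j]_j$ satisfy

$$
n_2\le[\dot S_1]_1+\varrho n_1,\qquad n_1\le[\dot S_2]_2+n_2. \tag{S20}
$$

At fixed $L$, Eq. (4) is a finite square linear system on odd operators. Its coefficients are continuous as $\eta\downarrow0$, by Proposition 1 and dominated convergence. We have shown that it is invertible at $\eta=0$. Hence the limit (5) exists and is given by Eq. (S12).

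**Upper bound.** Put $\mathcal N=|GJG|$. Lemma 2 with $\theta=1$, $B=J$, and $f=g=0$ gives

$$
\mathcal N\ge cL. \tag{S21}
$$

Equations (S6) and (S14) give $|G(b_+-J)G|\le CL$. Since $\dot S_1G_0=Gb_+G-GG_0^{-1}\dot G_0$, it follows that $[\dot S_1]_1\le C\mathcal N/N_c$.

Both $G_q$ and $\dot G_q$ are uniformly Lipschitz in $q$, so they differ from their averages by $O(1/L)$. Thus $[\dot S_2]_2\le C/L\le C\mathcal N/N_c$.

Equation (S20) now bounds $n_1$ and $n_2$ by $C\mathcal N/N_c$. Since $Y_j=(1-\Pi_j)(\dot S_j+f_jS_j)$, Lemma 1 gives

$$
\sigma_L^{\rm DCA}\le C\mathcal N^2/N_c^2 .
$$

**Lower bound.** Take $\theta=1$ and the solution $f_1,f_2$. Equations (S14) and (S15) give

$$
\mathcal N\le|Z|+CL(1+|f|+|g|)\le C|Z| .
$$

Lemma 1 and Eq. (S18) then imply

$$
\sigma_L^{\rm DCA}\ge[Y_1]_1^2\ge c\,\mathcal N^2/N_c^2 .
$$

**Removing the host.** The operator $\Phi=R^{-1}-G^{-1}=i/N_c+\bar T-T+\Gamma$ has norm at most $C/N_c$, while $\|R\|+\|G\|\le CN_c$. The resolvent identities give

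$$
GJG=(1+G\Phi)\,RJR\,(1+\Phi G),\qquad RJR=(1-R\Phi)\,GJG\,(1-\Phi R).
$$

All four outer factors are bounded uniformly in $L$ and $V$, so $\mathcal N\asymp|RJR|$. Finally, $-\operatorname{Im}R=RR^\dagger/N_c=R^\dagger R/N_c$, and hence $\sigma_L^{\rm ex}=|RJR|^2/N_c^2$. This proves Eq. (12). Equation (S21) gives the lower bound $c/N_c$. ∎

## S6. The Localized Regime

Part (a) of the Corollary follows directly from Eq. (12).

**Part (b).** Let $X$ be multiplication by $x_1$ on $\Lambda$. Then $J=i[T,X]+J'$, where $J'$ is supported on the bonds that wrap around the torus and $\|J'\|\le CL$. Since $XP_0=0$,

$$
RJRP_0=-iXRP_0+RJ'RP_0 .
$$

By Eq. (13) and $\|R\|\le N_c$, the last term is exponentially small in mean square. Translation invariance gives

$$
N_c\sigma_L^{\rm ex}=N_c^{-1}\sum_xx_1^2\big\langle\|R(x,0)\|_{\rm HS}^2\big\rangle+o(1).
$$

The right side is bounded by Eq. (13). Theorem 2 now proves (b).

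**Part (c).** We follow the fractional-moment arguments of Refs. [21,22], and include them to account for spin. Let $R$ now be the resolvent at $E+i\eta$ on any subset of the torus or lattice. Time reversal makes its on-site blocks scalar. For $x\ne y$, the Schur complement gives

$$
R(x,x)=\frac1{\zeta-V_x},\qquad R(x,y)=\frac a{\zeta-V_x},\qquad a=\sum_{x'}T(x,x')R^{(x)}(x',y).
$$

Here $R^{(x)}$ is the resolvent with $x$ deleted, $\operatorname{Im}\zeta\ge\eta$, and neither $\zeta$ nor $a$ depends on $V_x$.

The density of $V_x$ is at most $1/(\pi\lambda)$, so the $V_x$-average of $|\zeta-V_x|^{-1/2}$ is at most a universal constant times $\lambda^{-1/2}$. Iterating the displayed formula gives $\langle\|a\|^{1/2}\rangle\le Ce^{-|x-y|/\ell}$ for $\lambda\ge\lambda_0(t,\alpha)$.

The identity $\eta RR^\dagger=-\operatorname{Im}R$ gives $\eta\|a\|^2\le\operatorname{Im}\zeta$. Together with $\operatorname{Im}\zeta\ge\eta$, this yields

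$$
\frac{\eta\|a\|^2}{\operatorname{Im}\zeta}\le\min(1,\|a\|^2)\le\|a\|^{1/2}.
$$

The $V_x$-average of $\operatorname{Im}\zeta/|\zeta-V_x|^2$ is at most $1/\lambda$. Therefore

$$
\eta\big\langle\|R(x,y)\|^2\big\rangle\le Ce^{-|x-y|/\ell}, \tag{S22}
$$

uniformly in $E$, $\eta$, $W$, and the volume. The case $x=y$ follows with $a=1$. Taking $\eta=1/N_c$ proves (c).

On the infinite lattice, integrate Eq. (S22) over a bounded open energy interval $\mathcal I$ and let $\eta\downarrow0$. Fatou's lemma gives

$$
\Big\langle\sum_{E_n\in\mathcal I}\|P_n(x,y)\|^2\Big\rangle\le C_{\mathcal I}\,e^{-|x-y|/\ell}.
$$

Almost surely, every column of every $P_n$ thus has a finite fourth moment. These columns span the doublets, so the hypothesis of Theorem 1(c) also holds for $\lambda\ge\lambda_0$. ∎
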